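\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\frat}{Frat}
\newcommand{\rem}{\mathrm{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Generating sets and complements in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Lucchini and Roney-Dougal defined $\psi(G)$ to be the least $r$
such that elements of a finite group $G$ which are interchangeable in all
$r$-element generating sets are interchangeable in all generating sets.
They proved that for soluble $G$ this number is $d(G)$ or $d(G)+1$, and
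determined exactly when it is $d(G)$. We give a short, self-contained
proof of this theorem. A single count of complements shows that
$\psi(G)-1$ is the largest number of generators needed by a proper
quotient of $G/\frat(G)$, and the same count yields the classification.

We also derive their bounds for arbitrary finite groups. Here the argument
is not new, and the bound $\psi(G)\le d(G)+5$ still depends on a theorem
of Burness, Liebeck and Shalev.
\end{abstract}

\maketitle

\section{Introduction}

Two vectors in a finite-dimensional space can replace one another in every
spanning set as soon as they can do so in every basis. In a finite group
$G$ it is not always enough to test the generating sets of the minimum
size $d(G)$. Cameron, Lucchini and Roney-Dougal \cite{CLR} introduced an
invariant $\psi(G)$ which records the size that must be tested.

Their central result is that a soluble group satisfies
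$\psi(G)\in\{d(G),d(G)+1\}$, together with a complete list of the soluble
groups for which $\psi(G)=d(G)$ (see \cite[Corollary 2.12 and Theorem
2.21]{CLR}). The proof draws on three earlier results: an extension of
Gasch\"utz's lifting lemma due to Crestani and Lucchini \cite{CL}, the
structure theory of Dalla Volta and Lucchini \cite{DVL} for groups needing
more generators than any proper quotient, and a linear-algebraic criterion
for an element of a semidirect product $V^n:H$ to lie in a generating set
of given size. These are linked by an auxiliary invariant $\tilde m(G)$
and by a series of lemmas on efficiently generated groups.

We give a proof which needs none of this, and assumes only textbook group
theory. Let $e(G)$ be the largest number of generators needed by a proper
quotient of $G/\frat(G)$. In Theorem~\ref{thm:formula} we show by a short
induction that
\[
\psi(G)=e(G)+1
\]
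for every nontrivial soluble group. This formula is implicit in \cite{CLR},
where it emerges only at the end of the classification. Proving it first
treats the two values of $\psi(G)$ together, and reduces the
classification (Theorem~\ref{thm:class}) to comparing two expressions for
the number of complements to a minimal normal subgroup.

Counting complements in order to count generating sets is an idea of
Gasch\"utz \cite{Ga59}, and the version that we use appears in work of
Lucchini \cite{Lu}. Our contribution is the observation
(Lemma~\ref{lem:key}) that an element outside the Frattini subgroup cannot
lie in enough complements to obstruct the induction. The same observation
produces the semidirect product in the classification. The closest later
work is that of Acciarri and Lucchini \cite{AL} and of Burness, Guralnick
and Harper \cite{BGH}, who determine, by much deeper methods, all finite
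groups in which every nonidentity element lies in a generating set of
minimum size.

For arbitrary finite groups, it is shown in \cite[Theorem 2.10 and
Corollary 2.13]{CLR} that $\psi(G)\le\max\{\tilde m(G),d(G)\}+1$, and
hence that $\psi(G)\le d(G)+5$. We include proofs of these bounds, but
claim no simplification of them. The first is proved from scratch, by the
known method. The second uses, as it does in \cite{CLR}, a theorem of
Burness, Liebeck and Shalev \cite{BLS} which rests on the classification
of finite simple groups.

Section~\ref{sec:prelim} contains the definitions and the counting lemmas.
In Section~\ref{sec:sol} we prove the theorem on soluble groups, and in
Section~\ref{sec:general} we turn to arbitrary groups.

\section{Substitution and complements}\label{sec:prelim}

\subsection{Definitions and first bounds}

Throughout, $G$ is a nontrivial finite group. The trivial group is
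generated by $0$ elements, and tuples are allowed to be empty.

\begin{defn}
For $x,y\in G$, write $x\equiv_\rem y$ if every maximal subgroup of $G$
contains both or neither of $x$ and $y$. For $r\ge1$, write
$x\equiv_\rem^{(r)}y$ if
\[
\langle x,\bz\rangle=G\iff\langle y,\bz\rangle=G
\qquad\text{for all }\bz\in G^{r-1}.
\]
The least $r$ for which these two relations agree is denoted by $\psi(G)$.
\end{defn}

A set generates $G$ exactly when it lies in no maximal subgroup, so
$x\equiv_\rem y$ always implies $x\equiv_\rem^{(r)}y$.

\begin{defn}
Let $e(G)$ be the maximum of $d(G/N)$ over all normal subgroups $N$ of $G$
with $N\not\le\frat(G)$.
\end{defn}

Clearly $e(G)\le d(G)$. Maximal subgroups of a quotient pull back to
maximal subgroups of $G$, so $e(G/N)\le e(G)$ for every proper normal
subgroup $N$. Since $d(G/N)=d(G/N\frat(G))$, both $d(G)$ and $e(G)$ are
unchanged when $\frat(G)$ is factored out.

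The next lemma collects the elementary observations that we take from
\cite{CLR}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] $\psi(G)\ge d(G)$ and $\psi(G)\ge e(G)+1$.
\item[(2)] Suppose that for each maximal subgroup $M$ and each
$x\in G\setminus M$ there exists $\bh\in M^k$ with
$\langle x,\bh\rangle=G$. Then $\psi(G)\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r=\psi(G)$, let $N$ be a normal subgroup not contained in
$\frat(G)$, and choose $x\in N\setminus\frat(G)$. Then
$x\not\equiv_\rem1$, so $x\not\equiv_\rem^{(r)}1$, and hence
$\langle x,\bz\rangle=G$ for some $\bz\in G^{r-1}$. Thus $d(G)\le r$ and
$d(G/N)\le r-1$.

(2) If $x\not\equiv_\rem y$ then, by symmetry, we may assume that a maximal
subgroup $M$ contains $y$ but not $x$. With $\bh$ as in the hypothesis,
$\langle x,\bh\rangle=G$ and $\langle y,\bh\rangle\le M$. So
$x\not\equiv_\rem^{(k+1)}y$.
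\end{proof}

\subsection{Counting complements}

In this subsection, $V$ is an abelian minimal normal subgroup of $G$. If
$K$ is a proper subgroup with $KV=G$, then $K\cap V$ is normalised by both
$K$ and $V$, and so is trivial. Hence the complements to $V$ are precisely
the maximal subgroups not containing $V$.

For $\bg=(g_1,\dots,g_k)\in G^k$ and a normal subgroup $N$, we write $\bg N$
for the set $g_1N\times\dots\times g_kN$, which has $|N|^k$ members. The
following count goes back to Gasch\"utz \cite{Ga59} when $X=\emptyset$;
for general $X$, compare the proof of \cite[Corollary 7]{Lu}.

\begin{lemma}\label{lem:count}
Let $X\subseteq G$ and $\bg\in G^k$ satisfy $\langle X,\bg\rangle V=G$.
Then the number of $\bh\in\bg V$ with $\langle X,\bh\rangle\ne G$ is equal
to the number of complements to $V$ that contain $X$.
\end{lemma}

\begin{proof}
For each such $\bh$, the group $\langle X,\bh\rangle$ is a proper
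supplement to $V$, and hence a complement. Conversely, a complement $K$
containing $X$ meets each coset of $V$ exactly once, so $K^k$ contains
exactly one $\bh\in\bg V$. Then $\langle X,\bh\rangle$ is a supplement to
$V$ inside $K$, and so equals $K$.
\end{proof}

\begin{cor}\label{cor:count}
If $d(G/V)\le k$, then $V$ has at most $|V|^k$ complements, with equality
if and only if $d(G)>k$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:count} with $X=\emptyset$, choosing $\bg$ to generate
$G$ if $d(G)\le k$.
\end{proof}

We now come to the step on which both parts of the theorem depend.

\begin{lemma}\label{lem:key}
Let $k\ge e(G)$. If $x\in G$ lies in at least $|V|^k$ complements to $V$,
then $x\in\frat(G)$.
\end{lemma}

\begin{proof}
Since $V$ has a complement, $V\not\le\frat(G)$, and so $d(G/V)\le k$. By
Corollary~\ref{cor:count} there are exactly $|V|^k$ complements, and $x$
lies in their intersection $R$.

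The subgroup $R$ is normal and meets $V$ trivially. So $VR/R$ is an abelian
minimal normal subgroup of $G/R$, of order $|V|$, and the images of the
complements to $V$ are $|V|^k$ distinct complements to it. As
$d(G/VR)\le k$, Corollary~\ref{cor:count} gives $d(G/R)>k\ge e(G)$. Hence
$R\le\frat(G)$, by the definition of $e(G)$.
\end{proof}

\section{Soluble groups}\label{sec:sol}

\subsection{The value of $\psi(G)$}

We can now determine $\psi(G)$ for every soluble group.

\begin{theorem}\label{thm:formula}
If $G$ is soluble, then $\psi(G)=e(G)+1$. In particular,
$\psi(G)\in\{d(G),d(G)+1\}$.
\end{theorem}

\begin{proof}
We show, by induction on $|G|$, that the hypothesis of
Lemma~\ref{lem:basic}(2) holds whenever $k\ge e(G)$. Let $M$ be a maximal
subgroup, let $x\in G\setminus M$, and let $V$ be any minimal normal
subgroup of $G$. Since $G$ is soluble, $V$ is abelian.

If $V\not\le M$, then $M\cong G/V$ and $V\not\le\frat(G)$. So $M$ is
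generated by $k$ elements, and together with $x$ these generate $G$.

If $V\le M$, then the inductive hypothesis for $G/V$ gives $\bg\in M^k$
with $\langle x,\bg\rangle V=G$. Since $x\notin\frat(G)$, fewer than
$|V|^k$ complements to $V$ contain $x$, by Lemma~\ref{lem:key}. So by
Lemma~\ref{lem:count} some $\bh\in\bg V\subseteq M^k$ satisfies
$\langle x,\bh\rangle=G$.

Thus $\psi(G)\le e(G)+1\le d(G)+1$, and Lemma~\ref{lem:basic}(1) supplies
the lower bounds.
\end{proof}

For example, $\mathrm{A}_4$ and $\mathrm{S}_4$ have trivial Frattini
subgroups, and their largest proper quotients are $C_3$ and
$\mathrm{S}_3$. So $\psi(\mathrm{A}_4)=2$ and $\psi(\mathrm{S}_4)=3$.

\subsection{Groups attaining the lower bound}

In this subsection we find the soluble groups with $\psi(G)=d(G)$. Let $V$
be a nontrivial elementary abelian $p$-group, and let $H$ be a nontrivial
soluble irreducible subgroup of $\Aut(V)$. By Schur's lemma, $\End_H(V)$
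is a field. Let $q$ be its order and $r$ the dimension of $V$ over it, so
that $|V|=q^r$. For $n\ge0$, put $G_n=V^n:H$, where $H$ acts diagonally.

\begin{theorem}\label{thm:class}
Let $G$ be soluble. Then $\psi(G)=d(G)$ if and only if $G$ has prime power
order, or
\[
G/\frat(G)\cong V^{r(d-2)+1}:H
\]
for some $V$ and $H$ as above and some integer $d>d(H)$.
\end{theorem}

For the proof we need to know the number of complements in the groups
$G_n$. This is a standard calculation, which we give in full.

\begin{lemma}\label{lem:Gn}
Let $n\ge1$, and let $N$ be a minimal normal subgroup of $G_n$. Then
$N\cong V$ and $G_n/N\cong G_{n-1}$, and $N$ has exactly $q^{n-1+r}$
complements.
\end{lemma}

\begin{proof}
Since $V^n$ is its own centraliser, it contains $N$. By complete
reducibility, $V^n=N\times W$ for submodules $N\cong V$ and
$W\cong V^{n-1}$, which proves the first two claims.

The submodules $U$ with $V^n=N\times U$ are the graphs of the
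$H$-homomorphisms $W\to N$, so there are $q^{n-1}$ of them. Each complement
to $N$ in $G_n$ meets $V^n$ in such a submodule, and those meeting it in a
given $U$ correspond to the complements to $V^n/U$ in $G_n/U\cong G_1$. It
remains to show that $V$ has $|V|=q^r$ complements in $G_1$.

Let $Q$ be a minimal normal subgroup of $H$, so that $Q$ is an $\ell$-group
for some prime $\ell$. The submodule $C_V(Q)$ is proper, and hence trivial.
Therefore $\ell\ne p$ and $N_{G_1}(Q)=H$. It follows that $VQ$ has $|V|$
Sylow $\ell$-subgroups, and that their normalisers in $G_1$ are complements
to $V$. Conversely, a complement $K$ normalises $K\cap VQ$, which is its
only subgroup that is a Sylow $\ell$-subgroup of $VQ$. By orders, $K$ is
the full normaliser. So the complements are in bijection with these $|V|$
Sylow subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:formula}, $\psi(G)=d(G)$ if and only if $e(G)<d(G)$.
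Also, $G$ is a $p$-group if and only if $G/\frat(G)$ is. So we may assume
that $\frat(G)=1$, and the condition $e(G)<d(G)$ then says that every
proper quotient of $G$ needs fewer generators than $G$.

Suppose that this condition holds. Let $d=d(G)$, let $V$ be a minimal
normal subgroup, and let $C=C_G(V)$. By Corollary~\ref{cor:count}, $V$ has
exactly $|V|^{d-1}$ complements, and by Lemma~\ref{lem:key} their
intersection is trivial. Choose complements $K_1,\dots,K_n$, with $n$ as
small as possible, such that $H=K_1\cap\dots\cap K_n$ meets $C$ trivially.

We check that $G=V^n:H$, by the argument familiar from Gasch\"utz's theory
of crowns \cite{Ga62}. Each $C\cap K_i$ is normalised by $K_i$ and
centralised by $V$, so it is normal in $G$, and $C=V\times(C\cap K_i)$.
Hence there is a $G$-equivariant embedding
\[
C\longrightarrow\prod_{i=1}^n C/(C\cap K_i)\cong V^n .
\]
By the minimality of $n$, the groups $C\cap K_1\cap\dots\cap K_i$, for
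$0\le i\le n$, decrease strictly. Each factor of this chain embeds as a
nontrivial submodule of $V$, and so has order $|V|$. Thus $|C|=|V|^n$, and
the embedding is an isomorphism. Moreover
$|G:H|\le\prod_i|G:K_i|=|C|$, so $G=C:H$, and $H\cong G/C$ acts faithfully
and irreducibly on $V$.

If $H=1$, then $G$ has prime power order. Otherwise $G\cong G_n$, and
$d(H)<d$ because $H$ is isomorphic to a proper quotient of $G$. Comparing
our count of the complements to $V$ with that of Lemma~\ref{lem:Gn} gives
$q^{r(d-1)}=q^{n-1+r}$, that is, $n=r(d-2)+1$.

For the converse, a $p$-group with trivial Frattini subgroup is elementary
abelian, and so satisfies the condition. So let $G=G_n$, where
$n=r(d-2)+1$ and $d>d(H)$. By Lemma~\ref{lem:Gn}, a minimal normal subgroup
of $G_j$ has fewer than $|V|^{d-1}$ complements if $1\le j<n$, and exactly
$|V|^{d-1}$ if $j=n$. Starting from $d(G_0)=d(H)\le d-1$, repeated use of
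Corollary~\ref{cor:count} now gives $d(G_j)\le d-1$ for all $j<n$, and then
$d(G_n)>d-1$. Every proper quotient of $G_n$ is a quotient of $G_{n-1}$, so
the condition holds.
\end{proof}

\section{Arbitrary finite groups}\label{sec:general}

We finish with the bounds from \cite{CLR} that do not assume solubility.
Nothing in this section is used above.

\begin{defn}
Let $\tilde m(G)$ be the least $k$ with the following property: if $M$ is a
maximal subgroup of $G$ with core $N$, and $x\in G\setminus M$, then
$\langle x,\bg\rangle N=G$ for some $\bg\in M^k$.
\end{defn}

A proper supplement to a normal subgroup need no longer be a complement, so
the bijection of Lemma~\ref{lem:count} must give way to a recursion. This
is Roquette's proof of Gasch\"utz's lemma \cite{Ga55} (see
\cite[Lemma 17.7.2]{FJ}), with one generator held fixed as in
\cite[Lemma 6]{CL}.

\begin{theorem}\label{thm:general}
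Every nontrivial finite group $G$ satisfies
\[
d(G)\le\psi(G)\le\max\{\tilde m(G),d(G)\}+1.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, we need only verify the hypothesis of part (2) of
that lemma for $k=\max\{\tilde m(G),d(G)\}$. Let $M$ be a maximal subgroup
with core $N$, let $x\in G\setminus M$, and let $\mathcal K$ be the set of
subgroups $K$ with $x\in K$ and $KN=G$.

Given $\bg\in G^k$ with $\langle x,\bg\rangle N=G$, let $f(K)$ be the
number of $\bh\in\bg N$ with $\langle x,\bh\rangle=K$. Each
$K\in\mathcal K$ meets each coset of $N$ in $|K\cap N|$ elements, so
\[
\sum_{L\in\mathcal K,\ L\le K}f(L)=|K\cap N|^k .
\]
These equations determine $f$ on $\mathcal K$ recursively, so $f(G)$ does
not depend on $\bg$. Since $k\ge d(G)$, we may take $\bg$ to generate $G$,
which shows that $f(G)>0$. Since $k\ge\tilde m(G)$, we may instead take
$\bg\in M^k$, and then some $\bh\in\bg N\subseteq M^k$ satisfies
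$\langle x,\bh\rangle=G$.
\end{proof}

Burness, Liebeck and Shalev \cite[Theorems 1, 2 and 7]{BLS} prove the
following for a core-free maximal subgroup $M$ of a finite group $P$: one
always has $d(M)\le d(P)+4$, while $d(M)\le4$ if $P$ is simple. They also
prove that $d(M)\le6$ for every maximal subgroup $M$ of an almost simple
group.

\begin{cor}
For every nontrivial finite group, $\psi(G)\le d(G)+5$. The bound may be
replaced by $5$ for simple groups, and by $7$ for almost simple groups.
\end{cor}

\begin{proof}
If $M$ is a maximal subgroup with core $N$, then
$d(M/N)\le d(G/N)+4\le d(G)+4$. Hence $\tilde m(G)\le d(G)+4$, and
Theorem~\ref{thm:general} applies. For the other two claims, use
Lemma~\ref{lem:basic}(2) with $\bh$ a generating tuple for $M$.
\end{proof}

The formula of Theorem~\ref{thm:formula} fails for a nonabelian simple
group, where $e(G)=0$. However, it is remarked in \cite{CLR} that no group
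is known to exceed both of the lower bounds in Lemma~\ref{lem:basic}(1). In
our notation, this leaves the following question.

\begin{prob}
Does $\psi(G)=\max\{d(G),e(G)+1\}$ hold for every nontrivial finite group
$G$?
\end{prob}

\end{document}
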